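# A short proof of the Dwyer–Kan model structure on equivariant colored operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonventre and Pereira assembled their model structures on equivariant operads with fixed colors into a Dwyer–Kan model structure on equivariant operads with varying colors. We give a short proof of this theorem from the same starting point. One comma construction replaces the cell-by-cell proof of the interval cofibrancy theorem, the $W$-construction, and the analysis of pushouts of operads. The proof also removes one hypothesis and identifies all the fibrations.

## 1. The theorem

### Definitions

Let $G$ be a finite group. Let $\mathcal V$ be a closed symmetric monoidal model category with cofibrant unit $\mathbf 1$ and internal hom $[-,-]$. Operads are symmetric, colored and $\mathcal V$-enriched, and small unless stated otherwise.

Write $\mathsf{Op}^G$ for the category of $G$-objects in operads; $G$ may permute the colors. For a $G$-set $C$, let $\mathsf{Op}^G_C$ consist of the $G$-operads with color set $C$ and the maps that are the identity on colors. Similarly, $\mathsf{Cat}_1$ and $\mathsf{Cat}_2$ denote $\mathcal V$-categories with the fixed object sets $\{0\}$ and $\{0,1\}$. Thus $\mathsf{Cat}_1$ is the category of monoids.

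A *$(G,\Sigma)$-family* $\mathcal F$ consists of sets $\mathcal F_n$ of subgroups of $G\times\Sigma_n$, for $n\ge0$, closed under conjugation and passage to subgroups. It has *enough units* if the projection to $G$ of each $\Lambda\in\mathcal F_n$ lies in $\mathcal F_1$. (We identify the group $\Sigma_n^{op}$ of [BP2] with $\Sigma_n$ by inversion.)

A subgroup $\Lambda\le G\times\Sigma_n$ acts on $\{0,\dots,n\}$ through $\Sigma_n$, fixing $0$. It acts on every $G$-set through $G$. A *$\Lambda$-profile* of $O\in\mathsf{Op}^G_C$ is a $\Lambda$-map $c\colon\{0,\dots,n\}\to C$. For such $c$, the group $\Lambda$ acts on $O(c)=O(c_1,\dots,c_n;c_0)$.

A map $f\colon O\to P$ is a *local* weak equivalence, fibration or trivial fibration if
$$O(c)^\Lambda\longrightarrow P(fc)^\Lambda$$
is one for all $n$, all $\Lambda\in\mathcal F_n$ and all $\Lambda$-profiles $c$. For $\mathcal V$-functors, "local" refers to the maps on hom-objects.

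For $H\le G$, let $O^H$ be the $\mathcal V$-category with objects $C^H$ and hom-objects $O(x;y)^H$. For a $\mathcal V$-category $K$, let $\pi_0K$ be the category with the same objects and with hom-sets $\mathrm{Ho}\mathcal V(\mathbf 1,K(x,y))$. A functor is an *isofibration* if every isomorphism out of the image of an object lifts to an isomorphism out of that object.

Our hypotheses are the following.

- **(H1)** $\mathcal V$ is right proper and cofibrantly generated, by sets $\mathcal I_{\mathcal V}$ and $\mathcal J_{\mathcal V}$ with small domains.
- **(H2)** $\mathsf{Cat}_1$, $\mathsf{Cat}_2$ and all $\mathsf{Op}^G_C$ have model structures whose weak equivalences and fibrations are the local ones.

Let $\mathbb I\in\mathsf{Cat}_2$ be the free isomorphism, with all hom-objects $\mathbf 1$. Following [BM2], an *interval* is a cofibrant object of $\mathsf{Cat}_2$ that is weakly equivalent to $\mathbb I$.

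- **(H3)** There is a set $\mathscr G$ of intervals such that every interval receives a map in $\mathsf{Cat}_2$ from a member of $\mathscr G$.

**Theorem.** *Let $\mathcal F$ have enough units, and assume (H1) and (H2). Then $\mathsf{Op}^G$ has a model structure in which a map $f$ is*

- *a weak equivalence if and only if it is a local weak equivalence and $\pi_0f^H$ is essentially surjective for all $H\in\mathcal F_1$;*
- *a fibration if and only if it is a local fibration and $\pi_0f^H$ is an isofibration for all $H\in\mathcal F_1$;*
- *a trivial fibration if and only if it is a local trivial fibration and $\pi_0f^H$ is surjective on objects for all $H\in\mathcal F_1$.*

*If (H3) also holds, this model structure is cofibrantly generated. Simplicial sets satisfy (H1)–(H3).*

Without (H3), we do not claim that the factorizations are functorial.

### Previous results

Model structures of this kind are due to Bergner [Be] for simplicial categories, and to Cisinski–Moerdijk [CM] and Robertson [Ro] for simplicial operads. Berger–Moerdijk [BM2] and Muro [Mu] treated enriched categories, and Caviglia [Ca] treated enriched operads.

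The equivariant result is Theorem A of Bonventre–Pereira [BP2]. It gives a cofibrantly generated model structure with the weak equivalences and trivial fibrations above. It applies to simplicial sets, and more generally under these assumptions on $\mathcal V$:

- (i) cofibrant generation with small domains;
- (ii) existence of genuine equivariant model structures;
- (iii) a closed symmetric monoidal model structure with cofibrant unit;
- (iv) the global monoid axiom;
- (v) cofibrant symmetric pushout powers;
- (vi) right properness;
- (vii) fixed points send genuine trivial cofibrations to trivial cofibrations;
- (viii) there is a set of intervals such that each interval is a retract of the target of a trivial cofibration out of one of them.

**Our theorem contains Theorem A.** Assumptions (i), (iii) and (vi) give (H1) and our standing assumptions, and (viii) gives (H3). The published fixed-color theorem [BP1, Theorem I] states that (i)–(v) give the model structures on $\mathsf{Op}^G_C$ in (H2). Its version for categories, which goes back to [SS, Proposition 6.3], is recorded in [BP1, §1.1]. These fixed-color structures are also the starting point of [BP2]. They are the only results we take from the papers just listed.

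### What is new

The only earlier proof of Theorem A that I know is the one in [BP2]. The table compares it with ours.

| Step | In [BP2] | Here |
|---|---|---|
| Intervals have cofibrant endomorphism monoids | Quoted from [BM2, Theorem 1.15], whose proof is a long analysis of pushouts | Lemma 1: one lifting argument |
| Attaching a full inclusion changes no operations | Quoted from [BP1] | Lemma 2: the same construction |
| Homotopy equivalences come from intervals | Quoted from [BM2, Proposition 2.24], proved with the $W$-construction | Lemma 3: the same construction |
| Two out of three | Fixed points of tensor powers of a cylinder, using (v) and (vii) | Lemma 5: one path object |
| Factorization | Transfinite iteration, interval amalgamation, and genuine $\otimes$-trivial cofibrations | Lemmas 4 and 6: attach intervals once |

The statement improves in three ways.

1. Assumption (vii) is unnecessary, and (ii), (iv), (v) matter only through (H2).
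2. Assumption (viii) is needed only for cofibrant generation.
3. The description of the fibrations always holds. In [BP2, §3.6] it requires a fibrant target or a further condition on the unit.

Attaching an interval in two steps, through its endomorphism monoid, is an idea from [Be, BM2]. The pullbacks in our comma construction are a many-object form of the endomorphism object of a map, used in [Re] and [BM1, Theorem 3.5] to transfer algebra structures. To my knowledge, their use in Lemmas 1 and 3 is new.

## 2. Elementary facts

Assume (H1) and (H2), and let $\mathcal F$ have enough units. We call the maps in the first two items of the theorem *DK-equivalences* and *DK-fibrations*.

The category of operads is complete and cocomplete, and the color-set functor preserves colimits. Filtered colimits are computed on colors and on objects of operations. Limits and colimits of $G$-operads are computed on underlying operads. For any map $u$ into the colors of $P$, injective or not, the *restriction* $u^*P$ is given by $(u^*P)(c)=P(uc)$.

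**(2.1)** Regard a $\mathcal V$-category $K$ as an operad with only unary operations. Let $G/H\cdot K$ be the coproduct of copies of $K$ permuted by $G$. Maps $G/H\cdot K\to O$ correspond to $\mathcal V$-functors $K\to O^H$. We write $\eta$ for the initial object of $\mathsf{Cat}_1$, and $\eta\to J$ for the inclusion of the object $0$ into an interval $J$.

**(2.2)** A map in $\mathsf{Op}^G_C$ is a trivial cofibration there if and only if it lifts against all local fibrations in $\mathsf{Op}^G$. Indeed, consider a lifting problem against $f\colon O\to P$ whose top map is $u$ on colors. It is the same as a lifting problem in $\mathsf{Op}^G_C$ against $u^*O\to(fu)^*P$, which is a fibration if $f$ is a local fibration. The same holds for $\mathsf{Cat}_1$ and local fibrations of $\mathcal V$-categories.

**(2.3)** A $\mathcal V$-category $K$ determines a $\mathrm{Ho}\mathcal V$-category with underlying category $\pi_0K$. So composition with an isomorphism of $\pi_0K$, on either side, is an isomorphism in $\mathrm{Ho}\mathcal V$. Conversely, if $\alpha\colon x\to y$ induces isomorphisms $\alpha^*\colon K(y,z)\to K(x,z)$ in $\mathrm{Ho}\mathcal V$ for all $z$, then $\alpha$ is invertible in $\pi_0K$ by the Yoneda lemma.

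**(2.4)** For an interval $J$, the unit $\mathbf 1\to J(0,0)$ is a weak equivalence and $0\cong1$ in $\pi_0J$. Hence *every map of intervals in $\mathsf{Cat}_2$ is a weak equivalence*. It is one at $(0,0)$ by two out of three, and then on the other hom-objects by (2.3).

**(2.5)** We use the cogluing lemma for right proper model categories [Hi, §13.3]. It says that an objectwise weak equivalence between two cospans, each having a fibration as one leg, induces a weak equivalence on pullbacks.

## 3. A comma construction

No group actions occur in this section.

Let $R\colon K\to\mathcal M$ be a $\mathcal V$-functor, where $\mathcal M$ may be large. The comma $\mathcal V$-category $\mathcal M\downarrow R$ has objects $(X,x,p\colon X\to Rx)$. Its hom-object from $(X,x,p)$ to $(Y,y,q)$ is the object of commuting squares
$$\mathcal M(X,Y)\times_{\mathcal M(X,Ry)}K(x,y),\tag{3.1}$$
formed using $q_*$ and $p^*\circ R$. Composition is componentwise, so there are projections to $\mathcal M$ and to $K$. On hom-objects, the projection to $K$ is a base change of $\mathcal M(X,q)$.

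The same definition applies to a map of operads $R\colon P\to\mathcal M$. For colors $(X_i,x_i,p_i)$, the object of operations is
$$\mathcal M(X_1,\dots,X_n;X_0)\times_{\mathcal M(X_1,\dots,X_n;Rx_0)}P(x_1,\dots,x_n;x_0).\tag{3.2}$$

Our first application is the part of the interval cofibrancy theorem that [BP2] uses.

**Lemma 1.** *If $K\in\mathsf{Cat}_2$ is cofibrant, then $K(0,0)$ is a cofibrant monoid.*

*Proof.* Choose a trivial fibration of monoids $p_0\colon N\to K(0,0)$ with $N$ cofibrant. Let $\mathcal M$ be the $\mathcal V$-category of right $N$-modules. Let $R=K(0,-)\colon K\to\mathcal M$, with $N$ acting through $p_0$.

Call a module *projective* if it lifts against the module maps that are trivial fibrations in $\mathcal V$. If $X$ is projective, then $\mathcal M(X,-)$ sends any such map $Y\to Z$ to a trivial fibration. Indeed, lifting a cofibration $A\to B$ against $\mathcal M(X,Y)\to\mathcal M(X,Z)$ amounts to lifting $X$ against the trivial fibration $[B,Y]\to[A,Y]\times_{[A,Z]}[B,Z]$.

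The module $X_0=N$ is projective. The small object argument for $\mathcal I_{\mathcal V}\otimes N$ gives a projective module $X_1$ and a trivial fibration $p_1\colon X_1\to K(0,1)$. Let $E$ be the full subcategory of $\mathcal M\downarrow R$ on $(X_0,0,p_0)$ and $(X_1,1,p_1)$.

By (3.1), the map $E\to K$ is a trivial fibration in $\mathsf{Cat}_2$, so it has a section. But
$$E(0,0)=N\times_{K(0,0)}K(0,0)=N$$
as monoids. So $K(0,0)$ is a retract of $N$. ∎

The next statement is known, at least in the form needed for model structures; see [CM, Ca, BP1]. Presheaves are used to study its $\infty$-categorical analogue in [HRS].

**Lemma 2.** *Let $k\colon A\to B$ be the inclusion of a full $\mathcal V$-subcategory. In a pushout of operads*
$$\begin{array}{ccc}A&\xrightarrow{\ u\ }&O\\ {\scriptstyle k}\downarrow&&\downarrow{\scriptstyle\iota}\\ B&\xrightarrow{\ v\ }&P\end{array}$$
*the map $\iota$ is fully faithful: $O(a)\to P(\iota a)$ is an isomorphism for every profile $a$.*

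*Proof.* Let $\mathcal M$ be the category of right $O$-modules. These are the $\mathcal V$-presheaves on the symmetric monoidal envelope of $O$, whose objects are the finite lists of colors. Day convolution makes $\mathcal M$ a large operad. An operation $(X_1,\dots,X_n)\to X$ is a family of maps
$$X_1(\ell_1)\otimes\dots\otimes X_n(\ell_n)\to X(\ell_1\cdots\ell_n),$$
natural in the lists $\ell_i$. Composition in $O$ and in $P$ defines operad maps
$$Y\colon O\to\mathcal M,\quad Ya=O(-;a),\qquad\qquad R\colon P\to\mathcal M,\quad Rx=P(\iota-;x).$$
The map $\iota$ gives module maps $\rho_a\colon Ya\to R\iota a$ compatible with all operations. We obtain an operad map
$$w=(Y,\iota,\rho)\colon O\to\mathcal M\downarrow R.$$
The Yoneda lemma gives $\mathcal M(Ya_1,\dots,Ya_n;X)=X(a_1,\dots,a_n)$. So at the profile $wa$, the object (3.2) is $O(a)\times_{P(\iota a)}P(\iota a)=O(a)$. Thus $w$ is fully faithful.

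Let $L\colon B\to\mathcal M$ be the enriched left Kan extension of $Yu$ along $k$. Since $k$ is a full inclusion, we may take $Lk=Yu$, with the identity as unit. The transformation $\rho u\colon Yu\Rightarrow R\iota u=Rvk$ extends to $\lambda\colon L\Rightarrow Rv$. Then $(L,v,\lambda)\colon B\to\mathcal M\downarrow R$ agrees with $wu$ on $A$.

These maps land in a small full suboperad. The pushout property therefore gives a section $s$ of the projection $\mathcal M\downarrow R\to P$ with $s\iota=w$. On $P(\iota a)$, the map $s$ is a split monomorphism. It is also a split epimorphism, because $s\iota$ is invertible on $O(a)$. So $s$ is invertible on $P(\iota a)$, and $\iota$ is invertible on $O(a)$. ∎

**Lemma 3.** *Let $K\in\mathsf{Cat}_2$, and let $\alpha\colon0\to1$ be an isomorphism in $\pi_0K$. There are an interval $J$ and a fibration $J\to K$ in $\mathsf{Cat}_2$ such that $\alpha$ is the image of an isomorphism in $\pi_0J$.*

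*Proof.* First let $K$ be fibrant. Let $\alpha_0\colon\mathbf 1\to K(0,0)$ be the unit, and let $\alpha_1\colon\mathbf 1\to K(0,1)$ represent $\alpha$. Factor $(\alpha_0,\alpha_1)$ as a trivial cofibration followed by a fibration:
$$\mathbf 1\xrightarrow{\ e\ }X\xrightarrow{(p_0,p_1)}K(0,0)\times K(0,1).$$
Then $X$ is cofibrant and fibrant, and $p_0,p_1$ are fibrations.

Take $R=K(0,-)\colon K\to\mathcal V$. Let $E$ be the full subcategory of $\mathcal V\downarrow R$ on $(X,0,p_0)$ and $(X,1,p_1)$, so that
$$E(x,y)=[X,X]\times_{[X,K(0,y)]}K(x,y).$$
The projection $E\to K$ is a fibration because each $[X,p_y]$ is one.

Let $U\in\mathsf{Cat}_2$ have all hom-objects equal to $[X,X]$. The other projection and the identity of $X$ give maps $E\to U\leftarrow\mathbb I$. We claim that both are weak equivalences.

Evaluation $e^*\colon[X,X]\to X$ is a trivial fibration, and its composite with the unit $\mathbf 1\to[X,X]$ is $e$. This proves the claim for $\mathbb I\to U$. Next, since $p_xe=\alpha_x$, the composite $E(x,y)\to[X,X]\xrightarrow{e^*}X$ factors as
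$$E(x,y)\longrightarrow X\times_{K(0,y)}K(x,y)\longrightarrow X,$$
where the pullback is formed using $p_y$ and $\alpha_x^*$. The first map is a base change of
$$[X,X]\longrightarrow X\times_{K(0,y)}[X,K(0,y)],$$
which is a trivial fibration by the pushout-product axiom for $e$ and $p_y$. The second map is the base change of the weak equivalence $\alpha_x^*$ along the fibration $p_y$. Both are weak equivalences, and the claim follows.

Let $\theta\colon0\to1$ be the isomorphism of $\pi_0E\cong\pi_0U$ given by $\mathrm{id}_X$. Since $\alpha_0^*$ is the identity, the projection $E(0,1)\to K(0,1)$ equals the composite $E(0,1)\to[X,X]\xrightarrow{p_1e^*}K(0,1)$. It therefore sends $\theta$ to $[p_1e]=\alpha$.

Now let $K$ be arbitrary. Apply the construction to a fibrant replacement $K\to K'$, obtaining a fibration $E\to K'$. By right properness, $E\times_{K'}K\to E$ is a weak equivalence. Choose a trivial fibration $J\to E\times_{K'}K$ with $J$ cofibrant. Then $J\to K$ is as required. ∎

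**Lemma 4.** *Let $p\colon A\to B$ be a local fibration of $\mathcal V$-categories such that $\pi_0p$ is an isofibration. Then $\eta\to J$ lifts against $p$ for every interval $J$.*

*Proof.* We are given $u\colon J\to B$ and an object $a$ with $pa=u0$. Choose an isomorphism $\theta\colon0\to1$ in $\pi_0J$, and lift $u\theta$ to an isomorphism $\alpha\colon a\to a'$ in $\pi_0A$. Restrict $A$ along $(a,a')$ and $B$ along $(u0,u1)$, so that $p$ and $u$ become maps in $\mathsf{Cat}_2$. It suffices to find a section of the fibration $Z=A\times_BJ\to J$.

We first show that $0\cong1$ in $\pi_0Z$. Map the cospan $A\to B\leftarrow J$ by an objectwise weak equivalence to a cospan $A'\to B'\leftarrow J'$ of fibrations between fibrant objects. By (2.5), $Z\to Z'=A'\times_{B'}J'$ is a weak equivalence.

Represent $\alpha$ and $\theta$ by maps from $\mathbf 1$ to $A'(0,1)$ and $J'(0,1)$. Their images in $B'(0,1)$ are homotopic. After lifting the homotopy to $A'(0,1)$, we may assume that the images are equal. The two representatives then define $\zeta\colon\mathbf 1\to Z'(0,1)$. Each map $\zeta^*\colon Z'(1,y)\to Z'(0,y)$ is a weak equivalence by (2.3) and (2.5). So $\zeta$ is invertible in $\pi_0Z'\cong\pi_0Z$ by (2.3).

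Lemma 3 now gives a fibration $J''\to Z$ from an interval. The composite $J''\to Z\to J$ is a trivial fibration by (2.4). It has a section because $J$ is cofibrant, and hence so does $Z\to J$. ∎

*Remark.* The converse of Lemma 4, for local fibrations, is immediate from Lemma 3. Both lemmas use only right properness, the cofibrant unit and the model structure on $\mathsf{Cat}_2$. So the fibrations of enriched categories in [BM2, Theorem 1.10] are exactly the local fibrations that induce isofibrations on $\pi_0$. This confirms an expectation of Strong [St, §3].

## 4. Two out of three

**Lemma 5.** *DK-equivalences satisfy two out of three.*

*Proof.* A local weak equivalence $f$ induces fully faithful functors $\pi_0f^H$ for $H\in\mathcal F_1$. So the DK-equivalences are the local weak equivalences for which these functors are equivalences. Given $f\colon O\to P$ and $f'\colon P\to Q$, only one assertion does not follow at once from two out of three for $\mathcal V$ and for equivalences of categories:

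> If $f$ is a DK-equivalence and $f'f$ is a local weak equivalence, then $f'$ is a local weak equivalence.

Let $C$ be the color set of $P$. After restricting $Q$ along $f'$ and taking fibrant replacements, we may assume that $f'$ is a map between fibrant objects of $\mathsf{Op}^G_C$. Fix $\Lambda\in\mathcal F_n$ and a $\Lambda$-profile $c$ of $P$.

*Choosing equivalences equivariantly.* Let $H_i$ be the image in $G$ of the stabilizer in $\Lambda$ of $i\in\{0,\dots,n\}$. Since $\mathcal F$ has enough units and is closed under subgroups, $H_i\in\mathcal F_1$.

For a $G$-set $S$, call a $\Lambda$-map $\{0,\dots,n\}\to S$ a *$\Lambda$-tuple*. It amounts to a choice of $s_i\in S^{H_i}$ for one representative $i$ of each orbit. We apply this both to colors and to the $G$-set of *arrows* $\mathbf 1\to P(x;y)$, where $x,y\in C$.

For each representative $i$, essential surjectivity gives an object $a_i$ of $O^{H_i}$ such that $b_i=fa_i$ is isomorphic to $c_i$ in $\pi_0P^{H_i}$. Since $P$ is fibrant, an isomorphism and its inverse are represented by $H_i$-fixed arrows $\alpha_i\colon b_i\to c_i$ and $\beta_i\colon c_i\to b_i$. Extend these choices to $\Lambda$-tuples $a$, $b=fa$, $\alpha$ and $\beta$.

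Operadic composition defines a map
$$P(c)\to P(b),\qquad\varphi\mapsto\beta_0\circ\varphi\circ(\alpha_1,\dots,\alpha_n).$$
It is $\Lambda$-equivariant, since $g\alpha_i=\alpha_{\sigma i}$ and $g\beta_0=\beta_0$ for $(g,\sigma)\in\Lambda$. Write $\langle\beta,\alpha\rangle\colon P(c)^\Lambda\to P(b)^\Lambda$ for the induced map. This construction is natural in maps of $G$-operads.

*The map $\langle\beta,\alpha\rangle$ is a weak equivalence.* Put $\gamma_i=\alpha_i\beta_i$. Then
$$\langle\alpha,\beta\rangle\circ\langle\beta,\alpha\rangle=\langle\gamma,\gamma\rangle.$$
Choose a path object $P\to P'\xrightarrow{(d_0,d_1)}P\times P$ in $\mathsf{Op}^G_C$, with $(d_0,d_1)$ a fibration. Then $P'(c_i;c_i)^{H_i}$ is a path object for the fibrant object $P(c_i;c_i)^{H_i}$, in which $\gamma_i$ is homotopic to the identity.

Choose a right homotopy for each representative $i$. These extend to a $\Lambda$-tuple $h$ of arrows of $P'$ with $d_0h=\gamma$ and $d_1h=\mathrm{id}$. As maps $P'(c)^\Lambda\to P(c)^\Lambda$, we have
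$$d_1\circ\langle h,h\rangle=d_1,\qquad d_0\circ\langle h,h\rangle=\langle\gamma,\gamma\rangle\circ d_0.$$
Since $d_0$ and $d_1$ are weak equivalences, so is $\langle h,h\rangle$, and hence so is $\langle\gamma,\gamma\rangle$. By symmetry, $\langle\beta,\alpha\rangle\circ\langle\alpha,\beta\rangle$ is also a weak equivalence. Thus $\langle\beta,\alpha\rangle$ is invertible in $\mathrm{Ho}\mathcal V$, as claimed.

*Conclusion.* The same argument applies to $f'\alpha$ and $f'\beta$ in $Q$. We obtain a commutative square
$$\begin{array}{ccc}P(c)^\Lambda&\xrightarrow{\ \sim\ }&P(b)^\Lambda\\ \downarrow&&\downarrow\\ Q(c)^\Lambda&\xrightarrow{\ \sim\ }&Q(b)^\Lambda.\end{array}$$
The right-hand map is a weak equivalence, because $f$ and $f'f$ map $O(a)^\Lambda$ to its source and target by weak equivalences. So the left-hand map is one too. ∎

## 5. The model structure

**Lemma 6.** *Every map $f\colon O\to P$ in $\mathsf{Op}^G$ factors as $q\iota$, where $q$ is a DK-fibration and $\iota$ is a DK-equivalence that lifts against all DK-fibrations.*

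*Proof.* Consider the set of triples $t=(H,a,\alpha)$, where $H\in\mathcal F_1$, $a$ is an object of $O^H$, and $\alpha\colon fa\to b$ is an isomorphism in $\pi_0P^H$. For each $t$, apply Lemma 3 to the restriction of $P^H$ along $(fa,b)$. This gives an interval $J_t$ and a functor $J_t\to P^H$ sending some isomorphism $0\to1$ of $\pi_0J_t$ to $\alpha$.

Let $M_t\subset J_t$ be the full subcategory on $0$. Form two pushouts, with the left vertical map given by the objects $a$:
$$\begin{array}{ccccc}\coprod_tG/H\cdot\eta&\longrightarrow&\coprod_tG/H\cdot M_t&\longrightarrow&\coprod_tG/H\cdot J_t\\ \downarrow&&\downarrow&&\downarrow\\ O&\longrightarrow&O_1&\longrightarrow&O_2.\end{array}$$
The functors $J_t\to P^H$ extend $f$ to a map $f_2\colon O_2\to P$. Using (H2), factor $O_2\to f_2^*P$ as a trivial cofibration $O_2\to O_3$ followed by a fibration. Let $\iota\colon O\to O_3$ and $q\colon O_3\to P$ be the resulting maps.

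*The map $\iota$ lifts against DK-fibrations.* The map $O\to O_2$ does so by Lemma 4 and (2.1). The map $O_2\to O_3$ does so by (2.2).

*The map $\iota$ is a local weak equivalence.* Each $\eta\to M_t$ is a trivial cofibration of monoids, by Lemma 1 and (2.4). Hence $O\to O_1$ lifts against local fibrations. It is bijective on colors, so it is a fixed-color trivial cofibration by (2.2). The map $O_1\to O_2$ is fully faithful by Lemma 2, so it also induces isomorphisms on fixed points of objects of operations. Finally, $O_2\to O_3$ is a local weak equivalence by construction.

*The map $\iota$ is a DK-equivalence.* A color of $O_3$ outside $O$ is the object $1$ in the copy of some $J_t$ indexed by a coset $gH$. If $H'\in\mathcal F_1$ fixes this color, it fixes $gH$, so that copy of $J_t$ maps to $O_3^{H'}$. The color is therefore isomorphic in $\pi_0O_3^{H'}$ to $\iota(ga)$, and $ga$ is $H'$-fixed.

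*The map $q$ is a DK-fibration.* It is a local fibration by construction. Let $H\in\mathcal F_1$, let $x$ be an object of $O_3^H$, and let $\beta\colon qx\to b$ be an isomorphism in $\pi_0P^H$. By the previous paragraph there is an isomorphism $\gamma\colon\iota a\to x$ in $\pi_0O_3^H$ with $a$ in $O^H$. The interval attached for the triple $(H,a,\beta\circ q\gamma)$ supplies an isomorphism $\delta\colon\iota a\to y$ over $\beta\circ q\gamma$. Then $\delta\gamma^{-1}$ lifts $\beta$. ∎

### Proof of the theorem

**Trivial fibrations.** A fully faithful functor is an essentially surjective isofibration if and only if it is surjective on objects. So the maps that are both DK-fibrations and DK-equivalences are those in the third item of the theorem. Call them trivial fibrations. Define the cofibrations to be the maps that lift against them.

**Generating cofibrations.** For $\Lambda\in\mathcal F_n$, the finite $G$-set $D=G\times_\Lambda\{0,\dots,n\}$ carries the universal $\Lambda$-profile $d$. Let $T_\Lambda\colon\mathcal V\to\mathsf{Op}^G_D$ be the free functor, left adjoint to $O\mapsto O(d)^\Lambda$. For any $G$-operad $O$,
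$$\mathsf{Op}^G(T_\Lambda A,O)=\coprod_{c}\mathcal V(A,O(c)^\Lambda)=\coprod_c\mathcal V(A,O(c))^\Lambda,\tag{5.1}$$
where $c$ runs over the $\Lambda$-profiles of $O$. So the trivial fibrations are exactly the maps with the right lifting property against
$$\mathcal I=\{T_\Lambda(i)\}\cup\{\varnothing\to G/H\cdot\eta\},\qquad i\in\mathcal I_{\mathcal V},\quad\Lambda\in\textstyle\coprod_n\mathcal F_n,\quad H\in\mathcal F_1.$$
Finite limits of sets commute with filtered colimits. Hence $G/H\cdot\eta$ is small, and (5.1) shows that $T_\Lambda A$ is small whenever $A$ is. The small object argument now factors every map as a cofibration followed by a trivial fibration.

**The remaining axioms.** The three classes of maps are closed under retracts by their definitions. Two out of three is Lemma 5. Lemma 6 gives the second factorization, since its map $\iota$ is in particular a cofibration.

For the remaining lifting axiom, let $f$ be both a cofibration and a DK-equivalence. Write $f=q\iota$ as in Lemma 6. By Lemma 5, $q$ is a trivial fibration. So $f$ lifts against $q$ and is a retract of $\iota$. Hence $f$ lifts against all DK-fibrations. This establishes the model structure.

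**Generating trivial cofibrations.** Assume (H3), and put
$$\mathcal J=\{T_\Lambda(j)\}\cup\{G/H\cdot(\eta\to J)\},\qquad j\in\mathcal J_{\mathcal V},\quad\Lambda\in\textstyle\coprod_n\mathcal F_n,\quad H\in\mathcal F_1,\quad J\in\mathscr G.$$
The domains are small. DK-fibrations have the right lifting property against $\mathcal J$, by (5.1) and Lemma 4.

Conversely, let $f\colon O\to P$ have this property. It is a local fibration by (5.1). Let $H\in\mathcal F_1$, let $a$ be an object of $O^H$, and let $\alpha\colon fa\to b$ be an isomorphism in $\pi_0P^H$. By Lemma 3, there are an interval $J$ and a functor $J\to P^H$ sending an isomorphism $0\to1$ of $\pi_0J$ to $\alpha$. By (H3) and (2.4), we may take $J\in\mathscr G$. A lift $J\to O^H$ sending $0$ to $a$ then lifts $\alpha$ to an isomorphism. So $f$ is a DK-fibration, and $\mathcal I$ and $\mathcal J$ generate the model structure.

**Simplicial sets.** Here (H1) is standard, and (H2) needs no appeal to [BP1]. The functors $\mathrm{Ex}^\infty$ and $(-)^{\Delta^1}$ preserve finite products and fixed points of finite groups. Applied to objects of operations, they give fibrant replacements and path objects for fibrant objects. Quillen's path-object argument [BM1, §§2.5–2.6] then gives (H2).

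For (H3) we use Bergner's countability argument [Be]. An interval $J$ has weakly contractible hom-spaces. Choose a countable subcategory $K_0\subset J$ on $\{0,1\}$ with nonempty hom-spaces. Given $K_m$, choose a countable subcategory $K_{m+1}\supset K_m$ in which the components of each $K_m(x,y)$ are joined and its homotopy groups, at all vertices, map to zero. This is possible because there are countably many such conditions, each witnessed by finitely many simplices of $J$.

The union of the $K_m$ is countable and has weakly contractible hom-spaces. It is therefore weakly equivalent to the terminal object $\mathbb I$ of $\mathsf{Cat}_2$. Up to isomorphism there is only a set of such countable categories. Choosing a cofibrant replacement of each gives the required set $\mathscr G$. ∎
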